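\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{enumitem,cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Rc}{R_{\sf c}}
\newcommand{\Ru}{R_{\sf u}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\begin{document}

\title{Information-Theoretic Caching with Many Users: \\A Sharp Converse for Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the caching model of Wang, Lim, and Gastpar, each user requests a new function of the source at every time instant. The optimal tradeoff between the cache rate $\Rc$ and the update rate $\Ru$ is known for one user. For many users, the known bounds differ by a constant factor, even for $N$ independent files and uniform requests. In this paper, that factor is removed when a cache is much larger than a file and much smaller than the library, and the caches together can hold the library many times. Placement and delivery may both be nonlinear and may code across files and across time. If $\rho$ denotes the single-user tradeoff, then every code satisfies $\Rc\Ru\ge(\int\sqrt{-\rho'(r)}\,dr)^2-o(N)$. For independent source components and any request distribution, decentralized uncoded placement attains this bound. In particular, the optimal update rate for uniform requests is $(1+o(1))N/\Rc$, four times the previous lower bound for this model. The converse resamples update messages conditionally on what earlier updates reveal about individual symbols. It extends to requests that remain constant over blocks of any fixed length. It does not cover the static request model, in which the block length grows first.
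\end{abstract}

\section{Introduction}
Consider a stadium in which thousands of spectators follow a match on their phones, each switching among many camera views. A base station fills the phones' caches before it knows who will want which view at which moment. Afterwards, it broadcasts a single update from which everyone must obtain the views they chose. With many spectators, one coded transmission can serve many of them at once. How small can the update be?

Wang, Lim, and Gastpar \cite{WLG} formulated this question as a source coding problem. The data is a sequence $X_1,X_2,\cdots$, a user's requests form a sequence $Y_1,Y_2,\cdots$, and the user must recover $f(X_i,Y_i)$ for every $i$. The caches are computed from the data alone, whereas the update may also depend on the requests. They solved the single-user case and several two-user cases. In \cite{LWG}, they studied $L$ users with private caches and a common update. The main example there is the {\em file selection network}, in which $X_i$ consists of $N$ independent fair bits and each request selects one of them.

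For uniform requests, the coded delivery of Maddah-Ali and Niesen \cite{MN14,MN15} gives $\Ru\le N/\Rc$, however many users there are. Its caches simply hold raw symbols. A basic question is whether some cleverer placement does better by a constant factor. The known converses leave the most room when $1\ll\Rc\ll N$ and $L\gg N/\Rc$, which is also where coded delivery gains the most. In this regime, the lower bound of \cite{LWG} is about $N/(4\Rc)$.

In the present paper, we show that the correct constant is one. We also identify the constant for nonuniform requests. Both results follow from one converse, valid for every finite source and every function $f$, which expresses a limit on many users through the single-user solution of \cite{WLG}.

\subsection{Related Works}
The multi-user model considered here is that of \cite{LWG}, where the tradeoff for uniform file selection was determined to within a factor of $4$.

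Most of the literature concerns the static request model of \cite{MN14}, in which each user makes one request and the file size tends to infinity. For that model, the multiplicative gap of $12$ in \cite{MN14} was reduced in \cite{WLGita,Ghasemi,WBW}. Yu, Maddah-Ali, and Avestimehr \cite{YMA2} brought it down to $2.00884$. Their bound is about $N/(2\Rc)$ in the regime above. For large libraries they also obtained exact results when $L\le5$, when $L\Rc\le N$, and for large caches. The exact tradeoff under uncoded placement was found in \cite{WTP,YMA1}. Approximate optimality under nonuniform requests was studied in \cite{NM17,ZLW}, and a square-root allocation of memory appears in the order-optimal scheme of \cite{HKD}.

Our converse begins as the cut-set argument of \cite{MN14} does, with one cache decoding many updates. We choose those updates by conditional copying, the device behind the non-Shannon-type inequalities of \cite{ZY,DFZ}. Tian \cite{Tian} recently used conditional copies to obtain a tight converse for exact-repair regenerating codes. What is new here is the variable on which the copies are conditioned, namely, a quantized list of posterior marginals, together with an arrangement of the requests that remains usable after this conditioning.

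\subsection{Summary of Results}
\begin{itemize}[leftmargin=*]
\item Theorem \ref{thm:main} bounds the product $\Rc\Ru$ from below by a functional of the single-user tradeoff. It holds for all codes.
\item Theorem \ref{thm:ind} shows that the bound is asymptotically tight for independent components. If component $n$ has entropy $H_n$ and is requested with probability $p_n$, then the optimal product is $(\sum_nH_n\sqrt{p_n})^2+o(N)$.
\item Corollary \ref{col:uni} gives necessary and sufficient conditions for the optimal rate of uniform file selection to be asymptotic to $N/\Rc$.
\item Corollary \ref{col:block} extends both theorems to requests that are constant over blocks of fixed length.
\end{itemize}

Section \ref{sec:prob} defines the problem, and Section \ref{sec:many} contains the main results. Section \ref{sec:finite} states the underlying outer bound and describes the idea of its proof. Section \ref{sec:static} discusses the static request model, and Section \ref{sec:conclude} concludes. The converse is proved in the appendices.

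\subsection{Notations}
We write $[a]:=\{1,\cdots,\lfloor a\rfloor\}$ and $X^k:=(X_1,\cdots,X_k)$. All random variables take finitely many values. Logarithms are binary, except for $\ln$. A variable $T$ is said to determine $T'$ if $T'$ is almost surely a function of $T$.

\section{Problem Statement} \label{sec:prob}
Let $X_1,\cdots,X_k$ be i.i.d.\ copies of a random variable $X$ with finite alphabet $\mathcal{X}$. There are $L$ users. At time $i\in[k]$, User $\ell\in[L]$ makes a request $Y_{\ell,i}\in[N]$. The requests are i.i.d.\ over users and times with pmf $p_Y$, and they are independent of $X^k$. Fix an integer $q\ge2$ and a function $f:\mathcal{X}\times[N]\to[q]$. We denote $X_i^{(y)}:=f(X_i,y)$ and $\beta:=\log q$.

A code of length $k$ and rates $(\Rc,\Ru)$ consists of
\begin{itemize}
\item a cache encoder, which maps $X^k$ to $L$ cache contents $Z_1,\cdots,Z_L\in[2^{k\Rc}]$;
\item an update encoder, which maps $X^k$ and all the requests to one message in $[2^{k\Ru}]$;
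\item $L$ decoders, where Decoder $\ell$ estimates $(f(X_i,Y_{\ell,i}):i\in[k])$ from $Z_\ell$, the update, and all the requests.
\end{itemize}
These maps are arbitrary. Let $P_{\sf e}$ be the probability, over the source and the requests, that some decoder makes an error. A rate pair is achievable if there is a sequence of codes with $P_{\sf e}\to0$ as $k\to\infty$. We denote by $\mathcal{R}^\star_L$ the closure of the set of achievable pairs and set
\begin{IEEEeqnarray*}{rCl}
R_L^\star(\Rc)&:=&\min\{\Ru:(\Rc,\Ru)\in\mathcal{R}^\star_L\}.
\end{IEEEeqnarray*}

By \cite[Theorem 1]{WLG}, the single-user tradeoff $R_1^\star$ equals
\begin{IEEEeqnarray}{rCl}\label{eq:rho}
\rho(r)&:=&\min_{p_{V|X}:\,I(X;V)\le r}H(f(X,Y)|V,Y),
\end{IEEEeqnarray}
where $Y\sim p_Y$ is independent of $(X,V)$. The function $\rho$ is convex and nonincreasing, with slope in $[-1,0]$. Moreover, $\rho(0)\le\beta$, and $\rho(r)=0$ for $r\ge N\beta$. Our results are expressed in terms of
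\begin{IEEEeqnarray}{rCl}\label{eq:A}
A&:=&\int_0^{N\beta}\sqrt{-\rho'(r)}\,dr.
\end{IEEEeqnarray}
The Cauchy--Schwarz inequality gives $A^2\le\beta^2N$.

\section{The Many-User Case} \label{sec:many}
The following theorem is our main result. Its proof is deferred to Appendix \ref{app:main}.

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $\epsilon>0$, there is a constant $C=C(q,\epsilon)$ with the following property. For every $N$, every source $X$, every request pmf $p_Y$, and every function $f$ with values in $[q]$, if
\begin{IEEEeqnarray}{c}\label{eq:regime}
\Rc\ge C,\qquad \frac{N}{\Rc}\ge C,\qquad \frac{L\Rc}{N}\ge C,
\end{IEEEeqnarray}
then
\begin{IEEEeqnarray*}{rCl}
R_L^\star(\Rc)&\ge&\frac{A^2-\epsilon N}{\Rc}.
\end{IEEEeqnarray*}
\end{theorem}

The three quantities in \eqref{eq:regime} may grow at unrelated speeds. The error term is negligible whenever $A^2$ is of order $N$. We next evaluate the bound in three cases.

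\subsection{Independent Source Components}
Suppose that $X=(W_1,W_2,\cdots)$ consists of finitely many independent components and that request $y$ selects a subset $\mathcal{N}_y$ of them. That is, $f(X,y)$ is a one-to-one encoding of $(W_n:n\in\mathcal{N}_y)$ into $[q]$. This covers file selection, as well as layered files requested at different qualities. Denote $H_n:=H(W_n)$ and $p_n:=\Prob(n\in\mathcal{N}_Y)$. Without loss of generality, all $H_n$ and $p_n$ are positive.

\begin{theorem}\label{thm:ind}
For independent components, $A=\sum_nH_n\sqrt{p_n}$. Furthermore, under \eqref{eq:regime},
\begin{IEEEeqnarray*}{rCcCl}
\frac{A^2-\epsilon N}{\Rc}&\le&R_L^\star(\Rc)&\le&\frac{A^2}{\Rc}.
\end{IEEEeqnarray*}
The upper bound holds for all $L$ and all $\Rc>0$, and it is achieved with uncoded placement.
\end{theorem}

\begin{IEEEproof}
We first evaluate $\rho$, as in \cite[Proposition 1]{WLG} and \cite[Theorem 6]{WLGita}. Given $p_{V|X}$, let $u_n:=H(W_n|V,W^{n-1})\in[0,H_n]$. The chain rule gives
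\begin{IEEEeqnarray*}{c}
I(X;V)=\sum_n(H_n-u_n),\qquad H(f(X,Y)|V,Y)\ge\sum_np_nu_n.
\end{IEEEeqnarray*}
Any such vector $(u_n)$ is attained, with equality, by letting $V$ reveal each $W_n$ independently with probability $1-u_n/H_n$. Hence, $\rho$ is piecewise linear, with one segment of length $H_n$ and slope $-p_n$ for each $n$. This gives the formula for $A$, and the lower bound follows from Theorem \ref{thm:main}.

For the achievability, we use the decentralized scheme of \cite{MN15,LWG} with
\begin{IEEEeqnarray*}{rCl}
\alpha_n&:=&\min\{1,\Rc\sqrt{p_n}/A\}.
\end{IEEEeqnarray*}
Each user stores each symbol of component $n$ independently with probability $\alpha_n$, according to a pattern known to all terminals. After lossless compression, the cache rate is $\sum_n\alpha_nH_n\le\Rc$. For every nonempty $\mathcal{S}\subseteq[L]$ and every $\ell\in\mathcal{S}$, collect the symbols that are requested by User $\ell$ and stored by exactly the users in $\mathcal{S}\backslash\{\ell\}$. They can be compressed at rate
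\begin{IEEEeqnarray*}{c}
\sum_np_nH_n\alpha_n^{|\mathcal{S}|-1}(1-\alpha_n)^{L-|\mathcal{S}|+1},
\end{IEEEeqnarray*}
which is the same for all $\ell\in\mathcal{S}$. The update contains the modulo-two sum of these $|\mathcal{S}|$ descriptions. Each user in $\mathcal{S}$ can compute and remove all descriptions but its own. Summing over $\mathcal{S}$, the update rate is
\begin{IEEEeqnarray*}{rCcCl}
\sum_np_nH_n\frac{1-\alpha_n}{\alpha_n}\left(1-(1-\alpha_n)^L\right)&\le&\sum_{n:\alpha_n<1}\frac{p_nH_n}{\alpha_n}&\le&\frac{A^2}{\Rc}.
\end{IEEEeqnarray*}
The error probability vanishes on average over the storage patterns, and thus for some fixed sequence of patterns.
\end{IEEEproof}

A single user should store the most popular components in full \cite{WLG}. With many users, it is asymptotically optimal to store a fraction of each component proportional to the square root of its popularity.

\begin{example}
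Consider the file selection network with Zipf popularities $p_n\propto n^{-\zeta}$, where $0\le\zeta<1$ is fixed. Then $A^2=(\sum_nn^{-\zeta/2})^2/\sum_nn^{-\zeta}$. As the three quantities in \eqref{eq:regime} tend to infinity, Theorem \ref{thm:ind} gives
\begin{IEEEeqnarray*}{rCl}
R_L^\star(\Rc)&=&(1+o(1))\,\frac{4(1-\zeta)}{(2-\zeta)^2}\cdot\frac{N}{\Rc}.
\end{IEEEeqnarray*}
For $\zeta=0.8$, the constant is $5/9$.
\hfill$\lozenge$\end{example}

\subsection{File Selection with Uniform Requests}
In this case $A^2=N$, and none of the three conditions in \eqref{eq:regime} can be dropped.

\begin{corollary}\label{col:uni}
Consider any sequence of file selection networks with uniform requests and $0<\Rc\le N$. Then $\Rc R_L^\star(\Rc)/N\to1$ if and only if
\begin{IEEEeqnarray*}{c}
\Rc\to\infty,\qquad N/\Rc\to\infty,\qquad L\Rc/N\to\infty.
\end{IEEEeqnarray*}
\end{corollary}
\begin{IEEEproof}
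Sufficiency follows from Theorem \ref{thm:ind}. For the necessity, denote $\mu:=\Rc/N$. The inner bound \cite[Corollary 3]{LWG} can be written as
\begin{IEEEeqnarray*}{rCl}
\frac{\Rc R_L^\star(\Rc)}{N}&\le&(1-\mu)\cdot\frac{\Rc}{\Rc+1-\mu}\cdot\left(1-\left[(1-1/N)(1-\mu)\right]^L\right).
\end{IEEEeqnarray*}
Each of the three factors is at most one, so each must tend to one. The first forces $\mu\to0$, and the second then forces $\Rc\to\infty$. Eventually $(1-1/N)(1-\mu)\ge1-2\mu>0$, so the third forces $L\mu\to\infty$.
\end{IEEEproof}

\subsection{Arbitrarily Correlated Components with Uniform Requests}
Theorem \ref{thm:main} does not need independence. Let the requests be uniform, and let $\overline{H}:=H(X^{(1)},\cdots,X^{(N)})$. Subadditivity of entropy gives $\rho(r)\ge(\overline{H}-r)/N$, and clearly $\rho(\overline{H})=0$. By convexity, $-\rho'\ge1/N$ almost everywhere on $[0,\overline{H}]$. Therefore, under \eqref{eq:regime},
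\begin{IEEEeqnarray*}{rCl}
\Rc R_L^\star(\Rc)&\ge&\overline{H}^2/N-\epsilon N.
\end{IEEEeqnarray*}
In words, a correlated library is asymptotically no easier to serve than $N$ independent files of equal size with the same total entropy. We do not claim that Theorem \ref{thm:main} is tight for general correlated sources.

\section{A Finite-Size Outer Bound} \label{sec:finite}
Theorem \ref{thm:main} is obtained by choosing the parameters in the following bound. The proof is deferred to Appendix \ref{app:finite}.

\begin{proposition}\label{prop:finite}
Let $J,m,s,c$ be positive integers with $s\ge m^{m-1}$ and $L\ge cm^m$. Denote $\sigma:=ms$ and $\Gamma:=q\log(qJ+1)$. For all $\lambda>0$, every $(\Rc,\Ru)\in\mathcal{R}_L^\star$ satisfies
\begin{IEEEeqnarray}{rCl}\label{eq:finite}
\sigma\Ru+\frac{\lambda\Rc}{\sigma}&\ge&\sum_{j=1}^J\min_{r\ge0}\left[\frac{r}{j(j+1)}+\lambda\rho(r)\right]-2J^2\beta\sigma c-\lambda\Delta,
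\end{IEEEeqnarray}
where
\begin{IEEEeqnarray*}{rCl}
\Delta&:=&2+J\sqrt{\frac{2qJ\Gamma N}{m\sigma c}}+\frac{J\Ru}{mc}+\frac{2J^3\beta}{m}.
\end{IEEEeqnarray*}
\end{proposition}

Here is the idea for uniform file selection. Generate many updates from the same source sequence, and let one user decode them all. As long as the earlier updates say little about individual source bits, each new decoding draws about $k$ new bits from the cache. About $N/\Ru$ updates are needed to exhaust the source, which suggests $\Rc\ge N/\Ru$. The difficulty is that the updates may reveal individual bits along the way. If the revealed fraction grows linearly, then half of the bound is lost.

We therefore choose the updates dependently. After $j$ steps, let $\Pi_j$ be the list of quantized posterior marginals of the individual bits. The next step resamples an earlier one, conditionally on the source and on $\Pi_j$. The copy is thereby made to repeat what has already been revealed about individual bits, so it adds correspondingly less new information. Early disclosure of bits then lengthens the process, and this recovers the lost half.

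It remains to ensure that the resampled requests are still random enough. The entropy of $\Pi_j$ is $O(kN)$, regardless of the number of users. It is therefore negligible compared with the entropy of the requests when there are many users.

\section{The Static Request Model} \label{sec:static}
Following \cite[Section V]{WLG}, suppose now that each request remains constant over a block of $F$ source symbols and that the code spans $k$ blocks. Rates are still measured per source symbol. The model of Section \ref{sec:prob} has $F=1$ and $k\to\infty$. The static request model has $k=1$ and $F\to\infty$.

\begin{corollary}\label{col:block}
For every fixed $F$ and $k\to\infty$, Theorems \ref{thm:main} and \ref{thm:ind} hold with the same $A$ and with a constant $C=C(q,F,\epsilon)$.
\end{corollary}
\begin{IEEEproof}
Treat each block as one symbol. The function values then lie in a set of size $q^F$, and both rates are multiplied by $F$. The single-user function \eqref{eq:rho} becomes $F\rho(r/F)$. Indeed, memoryless test channels attain this value, and the convexity argument in \eqref{eq:letter} below shows that no test channel does better. Thus, $A$ becomes $FA$. Apply the two theorems and divide the product of the rates by $F^2$.
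\end{IEEEproof}

Two conjectures are made in \cite[Section V]{WLG}. The first is that coding across blocks is always at least as good as coding within a block. The second is that coding within blocks adds nothing once coding across blocks is allowed. For independent components and fixed $F$, Corollary \ref{col:block} confirms the second conjecture to first order in the regime \eqref{eq:regime}.

\begin{remark}
Our proof does not close the factor of two left by \cite{YMA2} in the static request model. The entropy bound on $\Pi_j$ grows with $F$ while the entropy of the requests does not, so $C(q,F,\epsilon)$ is not uniform in $F$. If the first conjecture holds for uniform file selection, however, then Corollary \ref{col:uni} implies that $N/\Rc$ is asymptotically optimal in the static request model as well.
\hfill$\lozenge$\end{remark}

\section{Conclusion} \label{sec:conclude}
We have determined the leading term of the optimal tradeoff for information-theoretic caching with many users, small caches, and independent source components, without any restriction on the code. The answer is a functional of the single-user tradeoff, and uncoded placement attains it. The same functional is a lower bound for every finite source. The constant $C$ produced by the proof is very large, and we have not tried to optimize it. The exact tradeoff at a fixed ratio $\Rc/N$, the case of general correlated sources, and the static request model remain open.

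\appendices

\section{Two Lemmas} \label{app:lemmas}
For a random variable $T$ jointly distributed with $X^k$, define
\begin{IEEEeqnarray*}{c}
e(T):=\frac1kI(X^k;T),\qquad w(T):=\frac1k\sum_{i=1}^k\sum_{y=1}^Np_Y(y)H(X_i^{(y)}|T).
\end{IEEEeqnarray*}
Note that $w(T)\le w(T')$ whenever $T$ determines $T'$. Also,
\begin{IEEEeqnarray}{rCcCcCl}\label{eq:letter}
w(T)&\ge&\frac1k\sum_{i=1}^k\rho(I(X_i;T))&\ge&\rho\left(\frac1k\sum_{i=1}^kI(X_i;T)\right)&\ge&\rho(e(T)),
\end{IEEEeqnarray}
by \eqref{eq:rho}, the convexity and monotonicity of $\rho$, and the independence of the $X_i$.

The first lemma replaces $T$ by a short summary that is almost as informative about each individual value.

\begin{lemma}\label{lem:summary}
For every $T$ and every positive integer $J$, there is a function $\Pi$ of $T$ such that
\begin{IEEEeqnarray*}{c}
H(\Pi)\le kNq\log(qJ+1),\qquad \rho(e(\Pi))\le w(T)+2/J.
\end{IEEEeqnarray*}
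\end{lemma}
\begin{IEEEproof}
Let $\Pi$ consist of the $kNq$ integers
\begin{IEEEeqnarray*}{c}
\pi_{i,y}(v):=\left\lceil qJ\,\Prob(X_i^{(y)}=v|T)\right\rceil\in\{0,\cdots,qJ\},\qquad i\in[k],\ y\in[N],\ v\in[q].
\end{IEEEeqnarray*}
The entropy bound is immediate. Since $\sum_v\pi_{i,y}(v)\le qJ+q$, the pmf $Q_{i,y}$ obtained by normalizing $\pi_{i,y}$ satisfies $Q_{i,y}(v)\ge\Prob(X_i^{(y)}=v|T)/(1+1/J)$. This pmf is a function of $\Pi$, so
\begin{IEEEeqnarray*}{rCcCl}
H(X_i^{(y)}|\Pi)&\le&\E\left[-\log Q_{i,y}(X_i^{(y)})\right]&\le&H(X_i^{(y)}|T)+\log(1+1/J).
\end{IEEEeqnarray*}
Hence, $w(\Pi)\le w(T)+2/J$. Now apply \eqref{eq:letter} to $\Pi$.
\end{IEEEproof}

The second lemma concerns requests that may depend weakly on the source and on side information.

\begin{lemma}\label{lem:fresh}
Let $(X^k,\Omega,\xi)$ be jointly distributed, where $\xi$ is a $u\times k$ array whose entries are marginally i.i.d.\ with pmf $p_Y$. Let $S$ be the array of requested values, an entry $y$ in column $i$ of $\xi$ giving the value $X_i^{(y)}$. If $\delta:=I(\xi;X^k,\Omega)$, then
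\begin{IEEEeqnarray*}{rCl}
I(X^k;\xi,S|\Omega)&\ge&uk\,w(\Omega,\xi,S)-\sqrt{2q\,uk\,\delta}.
\end{IEEEeqnarray*}
\end{lemma}
\begin{IEEEproof}
Enumerate the entries as $(\xi_t,S_t)$, $t\in[uk]$, and let $i_t$ be the column of entry $t$. Denote $\Omega_t:=(\Omega,\xi^{t-1},S^{t-1})$ and $\delta_t:=I(\xi_t;X^k,\Omega_t)$. The pair $(X^k,\xi^{t-1})$ determines $S^{t-1}$, and $\xi_t$ is independent of $\xi^{t-1}$. Thus, $\delta_t=I(\xi_t;X^k,\Omega|\xi^{t-1})$ and $\sum_t\delta_t=\delta$.

Let $P_{t,y}$ be the conditional pmf of $X_{i_t}^{(y)}$ given $\Omega_t$, and set
\begin{IEEEeqnarray*}{rCl}
\phi_t(y)&:=&-\log P_{t,y}(X_{i_t}^{(y)}).
\end{IEEEeqnarray*}
This is a nonnegative function of $(y,X^k,\Omega_t)$. For each value of $(\xi_t,\Omega_t)$, apply the data processing inequality for relative entropy to the map $x^k\mapsto f(x_{i_t},\xi_t)$. This gives
\begin{IEEEeqnarray*}{rCl}
I(X^k;\xi_t|\Omega_t)&\ge&\E[\phi_t(\xi_t)]-H(S_t|\xi_t,\Omega_t).
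\end{IEEEeqnarray*}
Since $I(X^k;S_t|\xi_t,\Omega_t)=H(S_t|\xi_t,\Omega_t)$, it follows that
\begin{IEEEeqnarray}{rCl}\label{eq:cross}
I(X^k;\xi_t,S_t|\Omega_t)&\ge&\E[\phi_t(\xi_t)].
\end{IEEEeqnarray}

Let $Y'\sim p_Y$ be independent of $(X^k,\Omega_t)$. For $\tau>0$, the Donsker--Varadhan inequality (see, e.g., \cite[Chapter 4]{BLM}) and the bound $\exp(-x)\le1-x+x^2/2$ for $x\ge0$ give
\begin{IEEEeqnarray*}{rCl}
-\tau\E[\phi_t(\xi_t)]&\le&\delta_t\ln2+\ln\E[\exp(-\tau\phi_t(Y'))]\\
&\le&\delta_t\ln2-\tau\E[\phi_t(Y')]+\frac{\tau^2}{2}\E[\phi_t(Y')^2].
\end{IEEEeqnarray*}
Because $x(\log x)^2\le1/\ln2$ on $[0,1]$, we have $\E[\phi_t(Y')^2]\le q/\ln2$. Optimizing over $\tau$ yields
\begin{IEEEeqnarray*}{rCl}
\E[\phi_t(\xi_t)]&\ge&\E[\phi_t(Y')]-\sqrt{2q\delta_t}\\
&=&\sum_yp_Y(y)H(X_{i_t}^{(y)}|\Omega_t)-\sqrt{2q\delta_t}\\
&\ge&\sum_yp_Y(y)H(X_{i_t}^{(y)}|\Omega,\xi,S)-\sqrt{2q\delta_t}.
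\end{IEEEeqnarray*}
Substitute this in \eqref{eq:cross} and sum over $t$. Each column occurs $u$ times, and $\sum_t\sqrt{\delta_t}\le\sqrt{uk\delta}$, which proves the lemma.
\end{IEEEproof}

\section{Proof of Proposition \ref{prop:finite}} \label{app:finite}
The inequality \eqref{eq:finite} is preserved under closure, so it suffices to consider an achievable pair. Fix a code of length $k$, and denote $\epsilon_k:=1/k+\beta P_{\sf e}$. We may assume that $L=cm^m$. Indeed, the requests of any surplus users can be fixed at values for which the conditional error probability is at most $P_{\sf e}$.

\subsection{Teams and Batches}
Divide the users into $m^m$ {\em teams} of $c$ users each, indexed by vectors $a\in[m]^m$. Let $Z_a$ denote the joint cache contents of Team $a$, so that $H(Z_a)\le ck\Rc$.

A {\em request array} is a $c\times k$ array with i.i.d.\ entries of pmf $p_Y$. A {\em bundle} is a list of $s$ independent request arrays. Draw $m^2$ bundles $B_{\gamma,b}$, where $\gamma,b\in[m]$, independently of each other and of $X^k$. Let $S_{\gamma,b}$ be the $sck$ function values requested in $B_{\gamma,b}$. We denote $B_\gamma:=(B_{\gamma,b}:b\in[m])$ and $S_\gamma:=(S_{\gamma,b}:b\in[m])$.

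For each $\gamma\in[m]$, we run the update encoder on $X^k$ for $s$ rounds, serving the bundle $B_{\gamma,a_\gamma}$ to Team $a$ as follows. For each $b$, number the $m^{m-1}$ teams with $a_\gamma=b$ consecutively. In round $t\in[s]$, the team with number $\nu$ submits array $t+\nu$ (modulo $s$) of $B_{\gamma,b}$. Since $s\ge m^{m-1}$, no two teams use the same array in the same round. Hence, in each round, the source and the requests have exactly the distribution specified in Section \ref{sec:prob}. Over the $s$ rounds, each team submits every array of its bundle.

Let $\Theta_\gamma$ consist of $B_\gamma$ and the $s$ resulting updates. We call $\Theta:=(\Theta_1,\cdots,\Theta_m)$ a {\em batch}. It contains $\sigma$ updates, and its bundles are independent of $X^k$, so
\begin{IEEEeqnarray}{rCl}\label{eq:batchrate}
I(X^k;\Theta)&\le&k\sigma\Ru.
\end{IEEEeqnarray}
Applying Fano's inequality to each round gives, for all $a$ and $\gamma$,
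\begin{IEEEeqnarray}{rCl}\label{eq:fano}
H(S_{\gamma,a_\gamma}|Z_a,\Theta_\gamma)&\le&sck\epsilon_k.
\end{IEEEeqnarray}

\subsection{A Sequence of Dependent Batches}
We construct batches $\Theta^1,\cdots,\Theta^J$ and transcripts $T_1,\cdots,T_J$. Here the superscript $j$ labels a batch, and $B^j_{\gamma,b}$ and $S^j_{\gamma,b}$ are its bundles and values. We write $B^j$ for all bundles of $\Theta^j$. Each pair $(X^k,\Theta^j)$ will have the same distribution as $(X^k,\Theta)$. Since the caches are functions of $X^k$, every batch then satisfies \eqref{eq:fano}. Let $T_0$ be a constant, and let $\Theta^1:=\Theta$.

Suppose that $T_{j-1}$ and $\Theta^j$ have been defined. For a team $a$ and $\gamma\in[m]$, let
\begin{IEEEeqnarray*}{rCl}
E_j(a,\gamma)&:=&\left(S^{j'}_{\gamma',b}\,:\ j'\le j,\ \text{and } b=a_{\gamma'}\text{ or }\gamma'=\gamma\right).
\end{IEEEeqnarray*}
This list contains the values of at most $2mJ$ bundles. Its entropy is therefore at most $k\eta$, where $\eta:=2J\beta\sigma c$. Choose a pair $(a^*,\gamma^*)$ that minimizes $w(T_{j-1},\Theta^j,E_j(a,\gamma))$, and set
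\begin{IEEEeqnarray*}{rCl}
T_j&:=&(T_{j-1},\Theta^j,E_j(a^*,\gamma^*)).
\end{IEEEeqnarray*}
This choice depends only on the joint distribution, and is not random. Let $\Pi_j$ be the summary of $T_j$ from Lemma \ref{lem:summary}. Denote $e_j:=e(T_j)$, $w_j:=w(T_j)$, and $r_j:=e(\Pi_j)$. Then
\begin{IEEEeqnarray}{c}\label{eq:summary}
H(\Pi_j)\le kN\Gamma,\qquad \rho(r_j)\le w_j+2/J,\qquad r_j\le e_j.
\end{IEEEeqnarray}

For $j<J$, we now define $\Theta^{j+1}$. Since $T_j$ determines $\Pi_j$, the chain rule gives
\begin{IEEEeqnarray*}{rCcCl}
k(e_j-r_j)&=&I(X^k;T_j|\Pi_j)&\ge&\sum_{h=1}^jI(X^k;\Theta^h|T_{h-1},\Pi_j).
\end{IEEEeqnarray*}
Fix an index $h\in[j]$ whose term is at most $k(e_j-r_j)/j$. Draw $\Theta^{j+1}$ from the conditional distribution of $\Theta^h$ given $(X^k,T_{h-1},\Pi_j)$, conditionally independently of $T_j$ given this triple. Then $(X^k,T_{h-1},\Pi_j,\Theta^{j+1})$ and $(X^k,T_{h-1},\Pi_j,\Theta^h)$ have the same distribution. In particular, $(X^k,\Theta^{j+1})$ is distributed as required.

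The construction has two consequences. First, the new batch carries little new information:
\begin{IEEEeqnarray*}{rCl}
I(X^k;\Theta^{j+1}|T_j)&=&H(\Theta^{j+1}|T_j)-H(\Theta^{j+1}|X^k,T_j)\\
&\overset{(a)}{\le}&H(\Theta^{j+1}|T_{h-1},\Pi_j)-H(\Theta^{j+1}|X^k,T_{h-1},\Pi_j)\\
&\overset{(b)}{=}&I(X^k;\Theta^h|T_{h-1},\Pi_j)\\
&\le&k(e_j-r_j)/j,\IEEEyesnumber\label{eq:copy}
\end{IEEEeqnarray*}
where $(a)$ follows from the conditional independence and the fact that $T_j$ determines $(T_{h-1},\Pi_j)$, and $(b)$ follows from the equality of distributions.

Second, its bundles depend only weakly on the past. Denote $\delta^j:=I(B^j;X^k,T_{j-1})$. Then $\delta^1=0$, and the same two facts give
\begin{IEEEeqnarray*}{rCcCcCl}
\delta^{j+1}&=&I(B^{j+1};X^k,T_{h-1},\Pi_j)&=&I(B^h;X^k,T_{h-1},\Pi_j)&\le&\delta^h+H(\Pi_j).
\end{IEEEeqnarray*}
By induction and \eqref{eq:summary}, for all $j\in[J]$,
\begin{IEEEeqnarray}{rCcCl}\label{eq:delta}
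\delta^j&\le&(j-1)kN\Gamma&\le&JkN\Gamma.
\end{IEEEeqnarray}

\subsection{The Update Rate}
By \eqref{eq:batchrate}, we have $e_1\le\sigma\Ru+\eta$. By \eqref{eq:copy}, we have $e_{j+1}\le e_j+(e_j-r_j)/j+\eta$ for $j<J$. Dividing by $j+1$,
\begin{IEEEeqnarray*}{rCl}
\frac{e_{j+1}}{j+1}&\le&\frac{e_j}{j}-\frac{r_j}{j(j+1)}+\eta.
\end{IEEEeqnarray*}
Summing over $j<J$ gives $e_J/J+\sum_{j<J}r_j/(j(j+1))\le\sigma\Ru+J\eta$. Since $0\le r_j\le e_j$, we conclude that
\begin{IEEEeqnarray}{c}\label{eq:update}
\sum_{j=1}^J\frac{r_j}{j(j+1)}\le\sigma\Ru+J\eta,\qquad e_J\le J(\sigma\Ru+J\eta).
\end{IEEEeqnarray}

\subsection{The Cache Rate}
Order the pairs $(j,\gamma)\in[J]\times[m]$ lexicographically. Denote
\begin{IEEEeqnarray*}{rCl}
\Omega^j_\gamma&:=&(T_{j-1},\Theta^j_1,\cdots,\Theta^j_{\gamma-1}),\\
O^j_\gamma(a)&:=&\left(S^{j'}_{\gamma',a_{\gamma'}}:(j',\gamma')\text{ precedes }(j,\gamma)\right).
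\end{IEEEeqnarray*}
Thus, $O^j_\gamma(a)$ contains the values that Team $a$ requested earlier, and it is determined by $(X^k,\Omega^j_\gamma)$. The triple $(\Omega^j_\gamma,O^j_\gamma(a),\Theta^j_\gamma)$ and the values $S^j_{\gamma,a_\gamma}$ are both determined by the corresponding triple for the next pair in the order. The chain rule and \eqref{eq:fano} therefore give, for every team $a$,
\begin{IEEEeqnarray*}{rCl}
ck\Rc&\ge&\sum_{j,\gamma}I(Z_a;S^j_{\gamma,a_\gamma}|\Omega^j_\gamma,O^j_\gamma(a),\Theta^j_\gamma)\\
&\ge&\sum_{j,\gamma}H(S^j_{\gamma,a_\gamma}|\Omega^j_\gamma,O^j_\gamma(a),\Theta^j_\gamma)-J\sigma ck\epsilon_k.\IEEEyesnumber\label{eq:drain}
\end{IEEEeqnarray*}

We bound the entropies in \eqref{eq:drain} on average over $a$. Fix $(j,\gamma)$, and partition the teams into {\em lines}, each consisting of $m$ teams that differ only in coordinate $\gamma$. The teams of a line $\Lambda$ request the $m$ different bundles of $B^j_\gamma$. Denote
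\begin{IEEEeqnarray*}{c}
\Omega:=\left(\Omega^j_\gamma,(O^j_\gamma(a):a\in\Lambda)\right),\qquad \delta^j_\gamma:=I(B^j_\gamma;X^k,\Omega^j_\gamma).
\end{IEEEeqnarray*}
Since $(X^k,\Omega^j_\gamma)$ determines $\Omega$, we have
\begin{IEEEeqnarray}{c}\label{eq:twofacts}
I(B^j_\gamma;X^k,\Omega)=\delta^j_\gamma,\qquad I(X^k;\Theta^j_\gamma|\Omega)\le I(X^k;\Theta^j_\gamma|\Omega^j_\gamma).
\end{IEEEeqnarray}
Moreover, for any $a\in\Lambda$, the tuple $(T_{j-1},\Theta^j,E_j(a,\gamma))$ determines $(\Omega,B^j_\gamma,S^j_\gamma)$. The minimality of $(a^*,\gamma^*)$ thus implies
\begin{IEEEeqnarray}{rCl}\label{eq:minimal}
w(\Omega,B^j_\gamma,S^j_\gamma)&\ge&w_j.
\end{IEEEeqnarray}
It follows that
\begin{IEEEeqnarray*}{rCl}
\sum_{a\in\Lambda}H(S^j_{\gamma,a_\gamma}|\Omega^j_\gamma,O^j_\gamma(a),\Theta^j_\gamma)
&\ge&H(S^j_\gamma|\Omega,\Theta^j_\gamma)\\
&\overset{(a)}{=}&I(X^k;\Theta^j_\gamma,S^j_\gamma|\Omega)-I(X^k;\Theta^j_\gamma|\Omega)\\
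&\overset{(b)}{\ge}&I(X^k;B^j_\gamma,S^j_\gamma|\Omega)-I(X^k;\Theta^j_\gamma|\Omega^j_\gamma)\\
&\overset{(c)}{\ge}&\sigma ck\,w_j-\sqrt{2q\sigma ck\,\delta^j_\gamma}-I(X^k;\Theta^j_\gamma|\Omega^j_\gamma),\IEEEyesnumber\label{eq:line}
\end{IEEEeqnarray*}
where $(a)$ follows since $(X^k,\Theta^j_\gamma)$ determines $S^j_\gamma$, $(b)$ follows from \eqref{eq:twofacts} and the fact that $\Theta^j_\gamma$ contains $B^j_\gamma$, and $(c)$ follows from Lemma \ref{lem:fresh} with $\xi=B^j_\gamma$ and $u=\sigma c$, together with \eqref{eq:twofacts} and \eqref{eq:minimal}.

Next, we sum the two error terms. Each $\Theta^j_\gamma$ is a function of $(X^k,B^j_\gamma)$, and $B^j_1,\cdots,B^j_m$ are independent. Hence,
\begin{IEEEeqnarray*}{rCcCl}
\sum_\gamma\delta^j_\gamma&=&\sum_\gamma I(B^j_\gamma;X^k,T_{j-1}|B^j_1,\cdots,B^j_{\gamma-1})&=&\delta^j,
\end{IEEEeqnarray*}
so that $\sum_\gamma\sqrt{\delta^j_\gamma}\le\sqrt{mJkN\Gamma}$ by \eqref{eq:delta}. Also,
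\begin{IEEEeqnarray*}{rCcCl}
\sum_{j,\gamma}I(X^k;\Theta^j_\gamma|\Omega^j_\gamma)&=&\sum_jI(X^k;\Theta^j|T_{j-1})&\le&ke_J.
\end{IEEEeqnarray*}
Now average \eqref{eq:drain} over all teams. The average of the $(j,\gamma)$ term is at least $1/m$ times the right-hand side of \eqref{eq:line}. After division by $\sigma ck$, we obtain
\begin{IEEEeqnarray*}{rCl}
\frac{\Rc}{\sigma}&\ge&\sum_{j=1}^Jw_j-J\sqrt{\frac{2qJ\Gamma N}{m\sigma c}}-\frac{e_J}{m\sigma c}-J\epsilon_k\\
&\ge&\sum_{j=1}^J\rho(r_j)-\Delta-J\epsilon_k,\IEEEyesnumber\label{eq:cache}
\end{IEEEeqnarray*}
where the last step uses \eqref{eq:summary} and the second inequality in \eqref{eq:update}.

Finally, add $\lambda$ times \eqref{eq:cache} to the first inequality in \eqref{eq:update}, and bound each summand from below by its minimum over $r_j\ge0$. Letting $k\to\infty$ establishes \eqref{eq:finite}.

\section{Proof of Theorem \ref{thm:main}} \label{app:main}
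We first bound the sum in \eqref{eq:finite}. Denote $g:=-\rho'\ge0$. For all $r\ge0$, we have $\rho(r)=\int_0^{N\beta}g(v)\mathbf{1}\{v\ge r\}\,dv$ and $r\ge\int_0^{N\beta}\mathbf{1}\{v<r\}\,dv$. Therefore,
\begin{IEEEeqnarray*}{rCl}
\frac{r}{j(j+1)}+\lambda\rho(r)&\ge&\int_0^{N\beta}\min\left\{\frac1{j(j+1)},\lambda g(v)\right\}dv.
\end{IEEEeqnarray*}
For every $x\ge0$, it holds that $\int_0^\infty\min\{\tau^{-2},x\}\,d\tau=2\sqrt{x}$, and thus
\begin{IEEEeqnarray*}{rCcCl}
\sum_{j=1}^J\min\left\{\frac1{j(j+1)},x\right\}&\ge&\int_1^{J+1}\min\{\tau^{-2},x\}\,d\tau&\ge&2\sqrt{x}-x-\frac1J.
\end{IEEEeqnarray*}
Set $x=\lambda g(v)$ and integrate over $v$. Using \eqref{eq:A} and $\rho(0)\le\beta$, Proposition \ref{prop:finite} yields
\begin{IEEEeqnarray}{rCl}\label{eq:closed}
\sigma\Ru+\frac{\lambda\Rc}{\sigma}&\ge&2\sqrt{\lambda}A-\lambda(\beta+\Delta)-\frac{N\beta}{J}-2J^2\beta\sigma c.
\end{IEEEeqnarray}

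We now choose the parameters. Given $q$ and $\epsilon$, set
\begin{IEEEeqnarray*}{c}
\theta_0:=\frac{\epsilon}{6\beta^2(\beta+3)},\qquad J:=\left\lceil\frac{3\beta}{\epsilon\theta_0}\right\rceil,\qquad \kappa:=\frac{\epsilon}{12J^2\beta}.
\end{IEEEeqnarray*}
Take $m$ large enough that
\begin{IEEEeqnarray}{rCl}\label{eq:m}
J\sqrt{\frac{2qJ\Gamma}{m\theta_0\kappa}}+\frac{J\beta^2}{m\kappa}+\frac{2J^3\beta}{m}&\le&1,
\end{IEEEeqnarray}
and let $C:=\max\{m^m/\theta_0,\ 1/\kappa,\ 2\kappa m^m\}$. All these numbers depend only on $q$ and $\epsilon$.

Assume \eqref{eq:regime}, and let $\Ru:=R_L^\star(\Rc)$. Since $A^2\le\beta^2N$, there is nothing to prove unless $A>0$ and $\Rc\Ru\le\beta^2N$. Set
\begin{IEEEeqnarray*}{c}
s:=\lceil\theta_0\Rc/m\rceil,\qquad c:=\lceil\kappa N/\Rc\rceil,\qquad \theta:=\sigma/\Rc.
\end{IEEEeqnarray*}
The first condition in \eqref{eq:regime} gives $s\ge m^{m-1}$ and $\theta_0\le\theta\le2\theta_0$. The second gives $\kappa N\le c\Rc\le2\kappa N$, and the third then gives $L\ge cm^m$. Hence, Proposition \ref{prop:finite} applies. Furthermore, $\sigma c\ge\theta_0\kappa N$ and $\Ru/c\le\beta^2/\kappa$, so \eqref{eq:m} implies $\Delta\le3$.

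Substituting $\lambda=\theta^2A^2$ in \eqref{eq:closed} and dividing by $\theta$, we arrive at
\begin{IEEEeqnarray*}{rCl}
\Rc\Ru&\ge&A^2-\theta A^2(\beta+3)-\frac{N\beta}{J\theta}-2J^2\beta c\Rc\\
&\ge&A^2-N\left(2\theta_0\beta^2(\beta+3)+\frac{\beta}{J\theta_0}+4J^2\beta\kappa\right)\\
&\ge&A^2-\epsilon N,
\end{IEEEeqnarray*}
since each of the three terms in parentheses is at most $\epsilon/3$. This establishes the theorem.

\end{document}
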